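\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\val}{\mathrm{val}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp thresholds for inference of a ranked community}
\author{Claude}
\date{Autonomous unpublished manuscript}

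\begin{document}
\maketitle

\begin{abstract}
In the planted ranked subgraph model, each pair among $n$ items is compared with probability $p$. Comparisons within a hidden community of about $k$ items follow a hidden ranking with probability $\frac12+q$, and all others are fair coin flips. Kunisky, Spielman, Wein, and Yu found the exponents of $n$ in the computational and statistical thresholds for detecting and recovering the community. We determine all four thresholds with their constants, for arbitrary $p$ and $q$ and all $1\ll k\ll n$.

Our main result places the computational recovery threshold at
\[ \frac{4pq^2k^2}{n}=\max_{t>0}\frac{t^2}{\sinh t}=1.1046\ldots \]
Above this value, a low-degree algorithm running in nearly linear time recovers almost all of the community and its ranking. Below it, polynomials of degree up to order $1/(pq^2)$ have asymptotically trivial error. Statistically, recovery jumps from nothing to all at an explicit threshold, which is $kpq^2=\log(n/k)$ for small $q$. Below that threshold we compute the limiting error of the optimal test and show that a quadratic polynomial attains it.
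\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \emph{planted ranked subgraph (PRS) model} of Kunisky, Spielman, Wein, and Yu \cite{KSWY}, in which a community can be recognized only through the directions of its edges. The model has parameters $k\le n$, $p\in(0,1]$ and $q\in(0,\frac12]$. In the \emph{null model} $\sQ$, each pair of vertices in $[n]$ is independently joined with probability $p$ by an edge of uniformly random direction. The \emph{planted model} $\sP$ is sampled in three steps.
\begin{enumerate}
\item Form a set $S$ by selecting every vertex independently with probability $k/n$.
\item Draw a uniformly random ranking $\pi$ of $S$.
\item Generate edges as under $\sQ$, except that an edge inside $S$ points from its higher-ranked to its lower-ranked endpoint with probability $\frac12+q$.
\end{enumerate}
The observation is the skew-symmetric matrix $Y$ with $Y_{ij}=1$ for an edge from $i$ to $j$, and $Y_{ij}=0$ for a pair that is not joined.

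The main results of \cite[Theorems 1.5--1.8]{KSWY} treat the \emph{log-density setting} $q=n^{-\alpha}$, $k=n^\beta$, $p=n^{-\gamma}$. They identify the exponents at which detection and recovery become possible, with and without computational constraints. Here we ask where exactly these transitions occur. Outside Sections~\ref{sec:extreme} and~\ref{sec:pf-extreme}, our only standing assumptions are
\[ k\to\infty\qquad\text{and}\qquad k=o(n). \]
The answers are expressed through
\[ \rho=\frac kn,\qquad \ell=\log\frac nk,\qquad \lambda=4pq^2,\qquad \Lambda=\frac{\lambda k^2}{n},\qquad \sigma=\frac{\lambda k^3}{\sqrt{18n^3}}, \]
and the Kullback--Leibler divergence of a planted pair from a null pair,
\[ I=p\Big[\big(\tfrac12+q\big)\log(1+2q)+\big(\tfrac12-q\big)\log(1-2q)\Big]. \]
We have $\lambda/2\le I\le\lambda\log 2$, and $I\sim2pq^2$ as $q\to0$.

\subsection{Detection and Recovery}

We use the criteria of \cite{KSWY}. Algorithms know the parameters and may be randomized, and running time counts arithmetic operations.

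\begin{definition}[Detection]
The \emph{error} of a test between $\sQ$ and $\sP$ is the sum of its two error probabilities. \emph{Strong detection} means that the error tends to $0$. \emph{Weak detection} means that its limit superior is below $1$.
\end{definition}

\begin{definition}[Recovery]
An estimator outputs a set $\hat S$ and a ranking $\hat\pi$ of it. Let $d_\KT(\pi,\hat\pi)$ count the pairs in $S\cap\hat S$ on which the two rankings disagree. \emph{Strong recovery} means $\EE|S\triangle\hat S|=o(k)$ and $\EE\, d_\KT(\pi,\hat\pi)=o(k^2)$. \emph{Weak support recovery} means $\limsup\EE|S\triangle\hat S|/k<1$.
\end{definition}

\begin{definition}[Low-degree performance]
Let $\theta\in\{0,1\}^n$ be the indicator vector of $S$. With $f$ ranging over polynomials in $Y$ of degree at most $D$, put
\[ \Adv_{\le D}=\sup_f\frac{\EE_\sP f}{\sqrt{\EE_\sQ f^2}},\qquad \MMSE_{\le D}=n\inf_f\EE_\sP(f-\theta_1)^2. \]
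The trivial values, attained by constants, are $1$ and $k(1-\rho)$.
\end{definition}

\subsection{Main Results: Sharp Thresholds}

In the four theorems below, $\epsilon>0$ is any small constant and $\Phi$ is the standard normal distribution function.

\begin{theorem}[Computational detection]\label{thm:cd}\leavevmode
\begin{itemize}
\item If $\sigma=\Omega(1)$, then thresholding a polynomial of degree $2$ gives error $2\Phi(-\sigma/2)+o(1)$.
\item If $\sigma=O(1)$, $\Lambda=o(1)$ and $D\le\frac1{8\lambda}\log^2(1/\Lambda)$, then $\Adv_{\le D}^2\le e^{\sigma^2}+o(1)$. Equality holds if also $D\to\infty$.
\end{itemize}
\end{theorem}

Since $\Lambda^3=18\lambda\sigma^2$, the hypothesis $\Lambda=o(1)$ is automatic when $\lambda\to0$ or $\sigma\to0$. The value $e^{\sigma^2}$ is the squared advantage for testing $N(0,1)$ against $N(\sigma,1)$, which are the limiting laws of the quadratic statistic.

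\begin{theorem}[Statistical detection]\label{thm:sd}\leavevmode
\begin{itemize}
\item If $kI\ge(2+\epsilon)\ell$, then strong detection is possible in time $\exp(O(\lambda^{-1}\log^2n))$.
\item If $kI\le(2-\epsilon)\ell$, then the least error of any test is $2\Phi(-\sigma/2)+o(1)$.
\end{itemize}
\end{theorem}

Our main result involves the constant
\[ \Lambda_*=\max_{t>0}\frac{t^2}{\sinh t}=1.1046\ldots \]
The maximum is attained at the positive solution $t_*=1.9150\ldots$ of $t\coth t=2$.

\begin{theorem}[Computational recovery]\label{thm:cr}\leavevmode
\begin{itemize}
\item If $\Lambda\ge\Lambda_*+\epsilon$, then strong recovery is possible in time $(n+|E|)\,\ell^{O_\epsilon(1)}$, where $|E|$ is the number of edges. Moreover, $\MMSE_{\le D}=o(k)$ for every $D=\omega(\ell)$.
\item If $\Lambda\le\Lambda_*-\epsilon$, then $\MMSE_{\le D}\ge(1-O_\epsilon(\rho))k$ for all $D\le c\lambda^{-1}\log^2(2/\Lambda)$, where $c>0$ depends only on $\epsilon$.
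\end{itemize}
\end{theorem}

So for every degree with $\ell\ll D\ll1/\lambda$, the ratio $\MMSE_{\le D}/k$ drops from $1$ to $0$ at $\Lambda_*$. For comparison, the top singular value of $Y$ is expected to leave the bulk only at $\Lambda=\pi^2/4\approx2.467$. This is proved for $k=n$ and $p=1$ in \cite[Theorem 1.10]{KSWY}.

\begin{theorem}[Statistical recovery]\label{thm:sr}\leavevmode
\begin{itemize}
\item If $kI\ge(2+\epsilon)\ell$, then strong recovery is possible in time $\exp(O(\lambda^{-1}\log^2n))$.
\item If $kI\le(2-\epsilon)\ell$, then every estimator has $\EE|S\triangle\hat S|\ge(1-o(1))k$. In particular, weak support recovery is impossible.
\end{itemize}
\end{theorem}

These statements imply the four log-density theorems of \cite{KSWY}, and they close the gaps left by the estimates there. The spectral algorithm of \cite{KSWY} needs $\Lambda\to\infty$, while the accompanying lower bound needs $\Lambda=O(D^{-3})$. The statistical upper and lower bounds there are separated by at least a factor of $\log n$ in $kpq^2$.

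The degrees improve as well. In the log-density setting, the lower bounds of \cite{KSWY} are stated for degree $(\log n)^{2-\epsilon}$ in detection and $n^{o(1)}$ in recovery. Both of ours reach order $n^{2\alpha+\gamma}\log^2n$. This is also the order of the exponent in the running times of Theorems~\ref{thm:sd} and~\ref{thm:sr}.

\begin{remark}
The computational lower bounds are unconditional statements about polynomials. For general algorithms they are evidence only, since broad forms of the low-degree conjecture have counterexamples \cite{BHJK}. When $\lambda$ and $\Lambda$ are both constant, Theorem~\ref{thm:cr} excludes only bounded degree. No polynomial-time barrier should be expected there, in view of \cite[Corollary 1.19]{KSWY}. We do not treat the windows $\Lambda=\Lambda_*+o(1)$ and $kI=(2+o(1))\ell$.
\end{remark}

\subsection{Main Results: Tournaments}\label{sec:extreme}

The same methods give constants in the two extreme cases singled out in \cite{KSWY}. For a global ranking, \cite[Theorem 1.9]{KSWY} locates the detection transition at $q=\Theta(n^{-3/4})$. We obtain its shape.

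\begin{theorem}[Detection of a global ranking]\label{thm:global}
Let $k=n$, $p=1$ and $q=cn^{-3/4}$ for a constant $c>0$. The least error of any test converges to $2\Phi(-\sqrt2\,c^2/3)$, and a quadratic test attains this limit.
\end{theorem}

For an ordered clique, the spectral algorithm of \cite[Theorem 1.18]{KSWY} needs $k\ge C\sqrt n$ for an unspecified large $C$. Smaller constants are reached there by enumerating tuples of vertices, which raises the exponent of the running time.

\begin{theorem}[Recovery of an ordered clique]\label{thm:clique}
Let $p=1$, $q=\frac12$ and $1.052\sqrt n\le k=o(n)$. Then $(S,\pi)$ can be found exactly, with high probability, in time $n^2(\log n)^{O(1)}$.
\end{theorem}

\subsection{Related Work}

The closest work is \cite{KSWY}, together with its precursor \cite{KSY} on global rankings. We take from it the quadratic test, the orthogonal basis, the use of ranking by wins, and the cleanup step in Theorem~\ref{thm:clique}.

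For a community marked by its density, the counterpart of $\Lambda_*$ is $1/e$. Deshpande and Montanari \cite{DM} and Hajek, Wu, and Xu \cite{HWXmp} reach this value by message passing. Sohn and Wein \cite{SoW}, sharpening \cite{ScW}, prove that it is the low-degree threshold; see \cite{FS,SGSW} for later uses of their method. Our lower bound starts from their dual certificate, and our upper bound, like theirs, counts trees. We count them by color coding \cite{AYZ}, as \cite{HS} does for other estimation problems.

The new difficulty is that a ranking attaches to each graph a signed average over orderings, and the threshold is decided by the cancellations in these averages. We never estimate them one graph at a time. The sum of their squares over all graphs is a rescaling of the classical product formula for inversions, which normalizes the Mallows model \cite{Mal}. We extract the sums over connected graphs and over trees from this product (Propositions~\ref{prop:conn} and~\ref{prop:trees}).

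On the statistical side, the formula $kI=2\log(n/k)$ is the threshold of Hajek, Wu, and Xu \cite{HWXit} for a community with no latent ranking. Theorem~\ref{thm:sr} shows that the entropy $k\log k$ of the ranking does not move it. Our truncated second moment follows \cite{BI,AV}, and the passage to recovery is a planting argument of the kind used for all-or-nothing transitions in \cite{MNSSZ}. Obtaining an exact testing error by matching a second moment to one statistic is the method of Moitra and Wein \cite{MW}. Subexponential algorithms that enumerate small subsets appear for sparse PCA in \cite{DKWB}.

\section{Notations}

We encode $(S,\pi)$ by independent \emph{labels} $x_1,\dots,x_n$. With probability $\rho$, the label $x_i$ is uniform on $[0,1]$ and $i\in S$. Otherwise $x_i=\star$. Smaller labels rank higher. Put $K_{ij}=\sgn(x_j-x_i)$ if $i,j\in S$, and $K_{ij}=0$ otherwise. Put $X=Y/\sqrt p$. Given $x$, the entries of $Y$ above the diagonal are independent, with
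\[ \EE[X_{ij}\mid x]=\sqrt\lambda\,K_{ij},\qquad \EE[X_{ij}^2\mid x]=1. \]
Their likelihood ratio with respect to $\sQ$ is $L_x=\prod_{i<j}(1+2qK_{ij}Y_{ij})$. We write $L=\EE_xL_x$, and we regard $\sQ$ as the case $S=\varnothing$.

A graph $A$ is a set of pairs, and $V(A)$ is the set of their endpoints. For a matrix $Z$, let $Z^A=\prod_{\{i,j\}\in A,\,i<j}Z_{ij}$. Define
\[ s(A)=\EE[K^A\mid V(A)\subseteq S]. \]
Then $s(A)^2$ is at most $1$, depends only on the isomorphism type of $A$, and is multiplicative over components. Finally, $\psi(t)=\sinh(t)/t$ with $\psi(0)=1$, $\mu=k^2/n$, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable. We abbreviate ``with probability $1-o(1)$'' to w.h.p.

\section{Preliminaries}

\subsection{Low-Degree Polynomials}

Because $Y_{ij}^3=Y_{ij}$, the polynomials of degree at most $D$ are spanned by
\begin{equation}\label{eq:basis}
X^A\prod_{\{i,j\}\in B}(Y_{ij}^2-p),\qquad A\cap B=\varnothing,\quad |A|+2|B|\le D.
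\end{equation}
These functions are orthogonal under $\sQ$. Those with $B=\varnothing$ have norm $1$, and the others have mean zero given $x$. Hence
\begin{equation}\label{eq:adv}
\Adv_{\le D}^2=\sum_{|A|\le D}\lambda^{|A|}\rho^{2|V(A)|}s(A)^2.
\end{equation}
Optimizing over the scale of $f$ gives $\MMSE_{\le D}=k-n\Corr_{\le D}^2$, where
\[ \Corr_{\le D}=\sup_f\frac{\EE_\sP[\theta_1f]}{\sqrt{\EE_\sP f^2}}. \]
We also need a bound on truncated exponential series. Since $j!\le D^j$ for $j\le D$,
\begin{equation}\label{eq:trunc}
\sum_{j\le D}\frac{(\lambda h^2/2)^j}{j!}\le\sum_{j\ge0}\frac{(\lambda Dh^2/2)^j}{j!^2}\le e^{h\sqrt{2\lambda D}}.
\end{equation}

\subsection{Sums over Graphs, Connected Graphs, and Trees}

Define
\[ \phi(h)=\sum_{A\subseteq\binom{[h]}2}\lambda^{|A|}s(A)^2,\qquad c_d=\frac1{d!}\sum_{A}\lambda^{|A|}s(A)^2,\qquad r_d=\frac1{d!}\sum_{T}s(T)^2. \]
The second sum is over connected graphs spanning $[d+1]$, and the third is over trees spanning $[d+1]$. In particular $c_0=r_0=1$.

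A connected graph on $[d+1]$ consists of a spanning tree and some of the remaining $\binom d2$ pairs. There are $(d+1)^{d-1}\le e^dd!$ spanning trees. So the graphs with at most $D$ edges contribute to $c_d$ at most
\begin{equation}\label{eq:crude}
(e\lambda)^d\sum_{j\le D}\frac{(\lambda d^2/2)^j}{j!}.
\end{equation}
This bound ignores all cancellation in $s(A)$. The next three propositions account for it.

\begin{proposition}[All graphs]\label{prop:all}
We have $\phi(h)=\prod_{j=1}^hg(j)$, where
\[ g(j)=\frac12\int_{-1}^1(1+\lambda u)^{j-1}\,du. \]
Moreover, $1\le g(j)\le\psi(\lambda(j-1))$ and $\phi(h)\le\min\{e^{\lambda h^2/2},e^{\lambda^2h^3/18}\}$.
\end{proposition}

\begin{proof}
Let $K$ and $K'$ come from two independent uniform rankings of $[h]$. Expanding the product shows that
\begin{equation}\label{eq:replica}
\phi(h)=\EE\prod_{i<j}(1+\lambda K_{ij}K'_{ij}).
\end{equation}
List the vertices in the order of the second ranking. The number of inversions that the $j$th vertex forms with earlier vertices is uniform on $\{0,\dots,j-1\}$, independently over $j$. So $\phi(h)$ is the product over $j\le h$ of
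\[ \frac1j\sum_{a=0}^{j-1}(1+\lambda)^{j-1-a}(1-\lambda)^a=\frac{(1+\lambda)^j-(1-\lambda)^j}{2\lambda j}=g(j). \]
Jensen's inequality gives $g\ge1$. The upper bounds follow from $0\le1+\lambda u\le e^{\lambda u}$ and $\psi(t)\le\min\{e^t,e^{t^2/6}\}$.
\end{proof}

\begin{proposition}[Connected graphs]\label{prop:conn}
For every integer $h\ge0$,
\begin{equation}\label{eq:key}
\sum_{d=0}^hc_d\prod_{j=h-d+1}^h\frac j{g(j)}=g(h+1).
\end{equation}
Consequently, if $0<t_1<t_2$ and $0\le z\le t^2/\sinh t$ for all $t\in[t_1,t_2]$, then
\[ \sum_{d\le(t_2-t_1)/\lambda}c_d\,(z/\lambda)^d\le\psi(t_2). \]
\end{proposition}

\begin{proof}
Splitting off the component of vertex $1$ gives $\phi(h+1)=\sum_d\binom hd\,d!\,c_d\,\phi(h-d)$. Dividing by $\phi(h)$ gives \eqref{eq:key}.

Now take $h=\lfloor t_2/\lambda\rfloor$. If $d\le(t_2-t_1)/\lambda$, then $d\le h$, and each $j$ in the $d$th product has $\lambda j\in[t_1,t_2]$. For these $j$ we get $j/g(j)\ge j/\psi(\lambda j)\ge z/\lambda$. The other terms of \eqref{eq:key} are nonnegative, and $g(h+1)\le\psi(t_2)$.
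\end{proof}

\begin{proposition}[Trees]\label{prop:trees}
We have $r_d=\frac1{d+1}[t^d]\,\psi(t)^{d+1}$. In particular, $r_d=\Theta(d^{-3/2}\Lambda_*^{-d})$ as $d\to\infty$ through even values.
\end{proposition}

\begin{proof}
Fix $0<t\le\frac14$, put $\lambda=t/h$ in \eqref{eq:key}, and let $h\to\infty$. The right side tends to $\psi(t)$. Since $c_d/\lambda^d\to r_d$, the $d$th term tends to $r_d(t/\psi(t))^d$. By \eqref{eq:crude} and $g\ge1$, that term is at most $(te^{1+t/2})^d$, which is summable. Dominated convergence gives
\[ \sum_{d\ge0}r_d\big(t/\psi(t)\big)^d=\psi(t). \]
Thus $t=\sum_dr_dz^{d+1}$ solves $t=z\psi(t)$ for small $z>0$. Lagrange inversion gives the formula for $r_d$.

Let $\xi_1,\xi_2,\dots$ be independent with probability generating function $y\mapsto\psi(t_*y)/\psi(t_*)$. They have mean $t_*\coth t_*-1=1$ and finite variance, and their support is the set of nonnegative even integers. Since $\Lambda_*=t_*/\psi(t_*)$,
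\[ r_d=\frac{\psi(t_*)}{d+1}\,\Lambda_*^{-d}\;\PP[\xi_1+\dots+\xi_{d+1}=d]. \]
By the local central limit theorem, the probability is $\Theta(d^{-1/2})$ for even $d$.
\end{proof}

Our algorithm also uses the following symmetry.

\begin{lemma}\label{lem:sym}
If $W\subseteq S$ and $|W|=d+1$, then almost surely $\sum_Ts(T)K^T=d!\,r_d$, where $T$ ranges over the trees spanning $W$.
\end{lemma}

\begin{proof}
The product $s(T)K^T$ does not depend on the convention for orienting the edges of $T$. So the sum is invariant under permuting the labels in $W$. It also depends only on the order of those labels. It is therefore constant, and equal to its mean $\sum_Ts(T)^2$.
\end{proof}

\subsection{The Overlap of Two Communities}

Two independent copies of $S$ intersect in $H\sim\Bin(n,\rho^2)$ vertices. We have $\EE H=\mu$ and $\PP[H=h]\le(e\mu/h)^h$. Both detection lower bounds replace $\phi$ by a smaller function $\tilde\phi$ that satisfies
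\begin{equation}\label{eq:tail}
\PP[H=h]\,\tilde\phi(h)\le e^{-h}\qquad\text{for all }h\ge e^6\mu.
\end{equation}
For a given $h\ge e^6\mu$, this inequality follows from
\begin{equation}\label{eq:suff}
\tilde\phi(h)\le e^h(h/\mu)^{h/2}.
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $\sigma=O(1)$ and $\Lambda=o(1)$. If $0\le\tilde\phi\le\phi$ and \eqref{eq:tail} holds, then $\EE\tilde\phi(H)\le e^{\sigma^2}+o(1)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\mu\to\infty$ or that $\mu$ is bounded.

In the first case, the values $h\ge e^6\mu$ contribute $o(1)$. For the others, $\phi(h)\le\exp(\sigma^2(h/\mu)^3)$ is bounded. The claim follows because $H/\mu\to1$ in probability.

In the second case, fix $h_0\ge e^6\sup\mu$. The values $h\ge h_0$ contribute at most $2e^{-h_0}$. The others contribute at most $1+\PP[H\ge1](e^{\lambda h_0^2/2}-1)=1+O_{h_0}(\lambda\mu)$. Since $\lambda\mu=\Lambda\to0$, it remains to let $h_0\to\infty$.
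\end{proof}

\subsection{Ranking by Wins in an Estimated Community}

Given $x$, let $Z$ be a sum of at most $N$ entries of $Y$ belonging to distinct pairs. For $0<\eta\le1$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\PP\big[|Z-\EE[Z\mid x]|\ge\eta pqN\bigm|x\big]\le2\exp(-\eta^2\lambda N/12).
\end{equation}
To \emph{rank $\hat S$ by wins} is to sort it in decreasing order of $w_i=\sum_{j\in\hat S}Y_{ij}$. The next lemma reduces strong recovery to finding the support.

\begin{lemma}\label{lem:wins}
Suppose $\lambda k\ge\ell$, and let $\delta=\delta(n)\to0$. Under $\sP$, w.h.p., ranking by wins gives $d_\KT(\pi,\hat\pi)=o(k^2)$ uniformly over all $\hat S$ with $|S\triangle\hat S|\le\delta k$.
\end{lemma}

\begin{proof}
Condition on $x$. We may assume that $|S|=(1+o(1))k$ and that the empirical distribution of the labels in $S$ tends to the uniform one. Since $\sum_j\binom nj\rho^j\le e^k$, there are at most $\rho^{-\delta k}e^{O(k)}=e^{o(k\ell)}$ choices of $\hat S$ and a subset $U\subseteq\hat S$.

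By skew-symmetry, $\sum_{i\in U}w_i$ is a sum over the at most $k^2$ pairs between $U$ and $\hat S\setminus U$. By \eqref{eq:bern} and $\lambda k^2\ge k\ell$, w.h.p.\ all these sums are within $o(pqk^2)$ of their means. Taking for $U$ the set where $w_i$ exceeds its mean, and then its complement, we get
\[ \sum_{i\in\hat S}\Big|w_i-2pq\sum_{j\in\hat S}K_{ij}\Big|=o(pqk^2). \]
For $i\in S$ we have $\sum_{j\in\hat S}K_{ij}=(1-2x_i+o(1))k$. So all but $o(k)$ vertices of $S\cap\hat S$ satisfy $w_i/(2pqk)=1-2x_i+o(1)$. Two such vertices are misordered only if their labels differ by $o(1)$, and there are $o(k^2)$ such pairs.
\end{proof}

The variables $|S|/k$ and $|S|^2/k^2$ are uniformly integrable. We use this without comment to pass from bounds holding w.h.p.\ to bounds in expectation.

\section{Proofs of the Sharp Thresholds}

\subsection{Computational Detection: Proof of Theorem~\ref{thm:cd}}

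\subsubsection{Upper Bound}

Let $N=n\binom{n-1}2$. The quadratic statistic of \cite{KSWY}, normalized to have unit variance under $\sQ$, is
\[ f=N^{-1/2}\sum_i\ \sum_{j<l,\ j,l\ne i}X_{ij}X_{il}. \]

\begin{proposition}\label{prop:clt}
If $\sigma=\Theta(1)$, then $f$ under $\sQ$ and $f-\sigma$ under $\sP$ converge in law to $N(0,1)$. If $\sigma\to\infty$, then $f/\sigma$ converges in probability to $0$ under $\sQ$ and to $1$ under $\sP$.
\end{proposition}

The proof is in Appendix~\ref{app:clt}. Passing to subsequences, we see that the test $\One\{f\ge\sigma/2\}$ has error $2\Phi(-\sigma/2)+o(1)$.

\subsubsection{Lower Bound}

Let $\tilde\phi(h)$ be the part of $\phi(h)$ coming from graphs with at most $D$ edges. By \eqref{eq:adv}, $\Adv_{\le D}^2=\EE\tilde\phi(H)$. We check \eqref{eq:suff} for $h\ge e^6\mu$. If $h\le2/\lambda$, then $\phi(h)\le e^h$. If $h>2/\lambda$, then $h/\mu>1/\Lambda$, and \eqref{eq:trunc} gives
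\[ \tilde\phi(h)\le e^{h\sqrt{2\lambda D}}\le\Lambda^{-h/2}\le(h/\mu)^{h/2}. \]
Lemma~\ref{lem:overlap} now gives $\Adv_{\le D}^2\le e^{\sigma^2}+o(1)$.

A path with two edges has $s^2=1/9$. So for fixed $j$, the vertex-disjoint unions of $j$ such paths contribute $(1+o(1))\sigma^{2j}/j!$ to \eqref{eq:adv}. This gives equality when $D\to\infty$. \qed

\subsection{Statistical Detection: Proof of Theorem~\ref{thm:sd}}

\subsubsection{Upper Bound}\label{sec:scan}

Assume $kI\ge(2+\epsilon)\ell$. A union bound over full rankings would cost an extra $k\log k$, so we use rankings with few levels. Fix an integer $J$ with $3/J<\epsilon/(2+\epsilon)$. A \emph{candidate} is a set $S'$ with $||S'|-k|\le k^{2/3}$, together with a map $y:S'\to[J]$. Put $w(t)=\log(1+2(1-1/J)qt)$ and
\[ \val(S',y)=\frac2{k^2I}\sum_{\{i,j\}\subseteq S'}w\big(\sgn(y_j-y_i)Y_{ij}\big). \]
The \emph{canonical} candidate on $S'$ ranks $S'$ by wins and cuts the result into $J$ consecutive blocks of nearly equal size.

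\begin{proposition}\label{prop:scan}
Under both $\sP$ and $\sQ$, w.h.p.\ every candidate satisfies
\[ \val(S',y)\le1-\frac\epsilon{2+\epsilon}\Big(1-\frac{|S'\cap S|}k\Big)+o(1). \]
Under $\sP$, w.h.p.\ the canonical candidate on $S$ has value at least $1-3/J$.
\end{proposition}

\begin{proof}
Condition on $x$, assuming $||S|-k|\le k^{2/3}$ in the planted case. Split the sum defining $\val$ as $W_{\rm in}+W_{\rm out}$, where $W_{\rm in}$ collects the pairs inside $S$.

The remaining pairs have their null law, so $\EE e^{W_{\rm out}}=1$. There are at most $\binom nj2^{|S|}J^{2k}$ candidates with $|S'\setminus S|=j$, and $\sum_j\binom nje^{-j\ell}\le e^k$. By Markov's inequality and a union bound, w.h.p.\ every candidate has
\[ W_{\rm out}\le|S'\setminus S|\,\ell+O_J(k). \]

Next consider a pair inside $S$. Its summand is at most $2qJ$ in absolute value and has variance at most $\lambda J^2\le2IJ^2$. If $y$ orders the pair correctly, its mean is
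\[ p\big[(\tfrac12+q)\log(1+2q')+(\tfrac12-q)\log(1-2q')\big],\qquad q'=(1-1/J)q. \]
As a function of $q'$ this is concave, vanishes at $0$, and has its maximum $I$ at $q$. So the mean lies in $[(1-1/J)I,I]$. Ordering the pair incorrectly lowers the mean by $2pq(w(1)-w(-1))\le4JI$. A tied pair contributes $0$.

There are at most $(J+1)^{|S|}$ different sums $W_{\rm in}$. For fixed $\eta>0$, Bernstein's inequality bounds the probability of a deviation $\eta k^2I$ by $\exp(-\Omega_{\eta,J}(k^2I))$. Since $kI\to\infty$, w.h.p.\ all these sums are within $o(k^2I)$ of their means.

Writing $u=|S'\cap S|/k\le1+o(1)$, we obtain
\[ \val(S',y)\le u^2+\frac{2(1-u)}{2+\epsilon}+o(1). \]
The first claim follows from $u^2\le u+o(1)$. By Lemma~\ref{lem:wins}, the canonical candidate on $S$ orders $(1-1/J-o(1))k^2/2$ pairs correctly and $o(k^2)$ incorrectly. Its value is therefore at least $(1-1/J)^2-o(1)$.
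\end{proof}

We next build a short list of sets that contains $S$ w.h.p. Let $N=\lceil36\lambda^{-1}\log n\rceil$. If $k\le2N$, list all sets of size at most $2k$. Otherwise, for each set $U$ of $N$ vertices, list
\[ U\cup\Big\{i\notin U:\sum_{j\in U}Y_{ji}\ge pqN\Big\}. \]
When $U$ consists of the $N$ highest-ranked members of $S$, each vertex is misclassified with probability at most $2n^{-3}$, by \eqref{eq:bern}. So this set equals $S$ w.h.p. In both cases the list has length $n^{O(N)}$.

The algorithm \emph{accepts} a listed set if it has an admissible size and its canonical candidate has value at least $1-3/J$. By Proposition~\ref{prop:scan}, w.h.p.\ some set is accepted under $\sP$ and none is accepted under $\sQ$. The running time is $\exp(O(\lambda^{-1}\log^2n))$.

\subsubsection{Lower Bound}\label{sec:second}

Assume $kI\le(2-\epsilon)\ell$. Then $\lambda k\le4\ell$, and so $\Lambda\le4\rho\ell\to0$. For $U\subseteq S$, let $L_{x,U}$ be the product of the factors of $L_x$ belonging to pairs inside $U$. Let $\sG_x$ be the event that $|S|\le k+k^{2/3}$ and
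\[ \log L_{x,U}\le(1-\epsilon/4)|U|\ell\qquad\text{for all }U\subseteq S\text{ with }|U|\ge k/4. \]

This event holds w.h.p.\ under $\sP$. Indeed, given $x$ with $|S|\le k+k^{2/3}$, the mean of $\log L_{x,U}$ is $\binom{|U|}2I\le(1-\epsilon/2+o(1))|U|\ell$. Its summands are at most $\log2$. Their second moments are at most $2\lambda$, since $(1-t)\log^2(1-t)\le t^2$ on $[0,1]$. The one-sided Bernstein inequality bounds the failure probability for one $U$ by $\exp(-\Omega_\epsilon(k\ell))$, and there are $e^{O(k)}$ sets $U$.

Let $x,x'$ be independent label vectors, and let $Y\sim\sQ$ be independent of them. Define
\[ \tilde\phi(h)=\EE\big[L_xL_{x'}\One_{\sG_x}\One_{\sG_{x'}}\bigm||S\cap S'|=h\big]. \]

\begin{proposition}\label{prop:second}
For large $n$, this function satisfies $\tilde\phi\le\phi$ and \eqref{eq:tail}.
\end{proposition}

\begin{proof}
We have $\EE_\sQ[L_xL_{x'}]=\prod_{i<j}(1+\lambda K_{ij}K'_{ij})$, so \eqref{eq:replica} gives $\tilde\phi\le\phi$. Let $h=uk\ge e^6\mu$. If $u<1/4$, then
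\[ \lambda h/2\le2u\ell=2u\log(h/\mu)+2u\log(1/u)\le\tfrac12\log(h/\mu)+1. \]
Together with $\phi(h)\le e^{\lambda h^2/2}$, this gives \eqref{eq:suff}.

If $u\ge1/4$, use $\sG_x$ to bound $L_{x,S\cap S'}$. The other factors of $L_x$ and the factors of $L_{x'}$ involve distinct pairs, and each has mean $1$ under $\sQ$. Hence $\tilde\phi(h)\le\rho^{-(1-\epsilon/4)h}$, and $\PP[H=h]\tilde\phi(h)\le(4e\rho^{\epsilon/4})^h\le e^{-h}$.
\end{proof}

The least error of a test is $1-\frac12\EE_\sQ|L-1|$. Pass to a subsequence with $\sigma\to\sigma_0\in[0,\infty]$. The case $\sigma_0=\infty$ is covered by Theorem~\ref{thm:cd}. Otherwise, put $\tilde L=\EE_x[L_x\One_{\sG_x}]$. By the above and Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:L}
\EE_\sQ|L-\tilde L|=o(1),\qquad \EE_\sQ\tilde L^2=\EE\tilde\phi(H)\le e^{\sigma_0^2}+o(1).
\end{equation}
If $\sigma_0=0$, this gives $\EE_\sQ|L-1|\to0$, as required.

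Suppose $0<\sigma_0<\infty$. Let $R(t)=e^{\sigma_0t-\sigma_0^2/2}$, let $R_b=\min\{R,b\}$, and let $Z\sim N(0,1)$. By Proposition~\ref{prop:clt},
\[ \EE_\sQ[\tilde LR_b(f)]=\EE_\sP R_b(f)+o(1)\to\EE[R(Z)R_b(Z)]. \]
Since $\EE R(Z)^2=e^{\sigma_0^2}$, expanding the square gives
\[ \limsup_n\EE_\sQ(\tilde L-R_b(f))^2\le\EE(R(Z)-R_b(Z))^2. \]
The right side tends to $0$ as $b\to\infty$. Therefore $\frac12\EE_\sQ|L-1|\to\frac12\EE|R(Z)-1|=1-2\Phi(-\sigma_0/2)$. \qed

\subsection{Computational Recovery: Proof of Theorem~\ref{thm:cr}}

\subsubsection{Upper Bound}

The algorithm uses tree counts to give each vertex a weight that is large on average in $S$. For a vertex $i\in S$, its weighted wins then estimate $1-2x_i$. A polynomial vote among several such estimates decides whether $i$ belongs to $S$.

\paragraph{Parameters}
Deleting edges at random lowers $p$, so we may assume that $\Lambda$ is a constant in $(\Lambda_*,2)$ depending only on $\epsilon$. Since $\lambda\le p\le1$ and $\Lambda>1$, we then have
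\[ k\ge\lambda k\ge1/\rho,\qquad np\ge1. \]
Fix an integer $C$ with $(1-1/C)\Lambda>\Lambda_*$. For odd $m\ge3$, put
\[ \kappa=\prod_{j=1}^m\Big(1-\frac j{Cm}\Big)\ge(1-1/C)^m,\qquad M=\kappa\binom{n-2}{m-1}(m-1)!\,r_{m-1}\Big(\frac\Lambda n\Big)^{m-1}. \]
By Proposition~\ref{prop:trees}, we may choose $m=\Theta(\log\ell)$ so that $M\ge\ell^7$. This is the step that needs $\Lambda>\Lambda_*$. Given $D=\omega(\ell)$, let
\[ j_0=\lceil\ell/\log\ell\rceil,\qquad B=\lfloor\min\{\ell,D/(2m)\}\rfloor. \]
Then $B/j_0\to\infty$.

\paragraph{Algorithm}
Give each vertex an independent uniform color in $[Cm]$. Independently, assign each vertex uniformly to one of the groups $W_1,\dots,W_{2B}$. For each vertex $i$, compute the following.
\begin{enumerate}
\item For each $a\ne i$, the weight $F_a=(\Lambda/n)^{(m-1)/2}\sum_Ts(T)X^T$. The sum is over trees on $m$ vertices that contain $a$ and whose colors differ from each other and from the color of $i$.
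\item For each $b\in[2B]$, the weighted wins $\displaystyle y_b=\frac{2B}{Mk\sqrt\lambda}\sum_{a\in W_b\setminus\{i\}}X_{ia}F_a$.
\item The vote $f_i=\Psi(y_1,\dots,y_{2B})$, where
\[ \Psi(y)=\sum_{U\subseteq[B],\ |U|\ge j_0}\ \prod_{b\in U}y_by_{B+b}\prod_{b\in[B]\setminus U}(1-y_by_{B+b}). \]
\end{enumerate}
Output $\hat S=\{i:f_i\ge1/2\}$, ranked by wins.

Each $f_i$ is a polynomial in $Y$ of degree at most $2Bm\le D$. The weights depend on $i$ only through its color. They are linear combinations of weighted counts of colorful embeddings of at most $4^m$ rooted trees. The coefficient $s(T)$ is found by integrating polynomials from the leaves to the root. The counts are found by dynamic programming over subtrees and color sets \cite{AYZ}, in total time $2^{O(m)}(n+|E|)$. Evaluating $\Psi$ takes $O(B^2)$ operations. So the running time is $(n+|E|)\ell^{O_\epsilon(1)}$.

\paragraph{Analysis}
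Fix $i$, and condition throughout on its label and color. All estimates below are uniform in these. Put $\bar y=1-2x_i$ if $i\in S$, and $\bar y=0$ otherwise.

By Lemma~\ref{lem:sym} and $\sqrt\lambda\rho=\sqrt{\Lambda/n}$,
\[ \EE[F_a\mid x_a]=M\theta_a. \]
In particular, the mean weight of a member of $S$ does not depend on its rank.

Let $\mathcal F$ record all labels, colors and groups, and all entries of $Y$ not involving $i$. Given $\mathcal F$, the variables $y_b$ are independent. Their variances are at most $\frac{4B^2}{M^2n}\sum_aF_a^2$, and their means are
\[ G_b=\frac{2B}{Mk}\sum_{a\in W_b\setminus\{i\}}K_{ia}F_a,\qquad\text{with}\quad\EE G_b=\frac{n-1}n\,\bar y. \]

\begin{proposition}\label{prop:moments}
For large $n$, $\big\|\frac1n\sum_aF_a^2\big\|_{4B}\le2M$ and $\|G_b-\bar y\|_{4B}\le\rho^{1/2-o(1)}$.
\end{proposition}

The proof is in Appendix~\ref{app:moments}. It follows that $\Delta_b=\EE[(y_b-\bar y)^2\mid\mathcal F]$ satisfies
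\[ \|\Delta_b\|_{2B}\le8B^2/M+\rho^{1-o(1)}\le9\ell^{-5}. \]
By conditional independence and H\"older's inequality, every $V\subseteq[2B]$ has
\[ \Big\|\prod_{b\in V}(y_b-\bar y)\Big\|_2\le(3\ell^{-5/2})^{|V|}. \]

Expand the multilinear polynomial $\Psi$ around the point $\bar y\One=(\bar y,\dots,\bar y)$. As a multilinear function of the $B$ products $y_by_{B+b}$, it maps $[0,1]^B$ into $[0,1]$. Hence its mixed partial derivative in the variables of $V$, evaluated at $\bar y\One$, is at most $2^{|V|}$ in absolute value. So the terms of order $j$ in the expansion have total $L^2$ norm at most
\[ (2B\cdot2\cdot3\ell^{-5/2})^j\le\ell^{-j}. \]

If $i\notin S$, then $\bar y=0$ and all terms of order below $2j_0$ vanish. Thus $\|f_i\|_2\le2\ell^{-2j_0}\le2\rho^2$. If $i\in S$, then $\|f_i-\Psi(\bar y\One)\|_2\le2/\ell$, and
\[ \Psi(\bar y\One)=\PP[\Bin(B,\bar y^2)\ge j_0]\to1\qquad\text{for every }x_i\ne\tfrac12. \]
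Averaging over $x_i$ gives $\EE(f_i-\theta_i)^2=o(\rho)$.

Fixing the best outcome of the deletions, colors and groups shows that $\MMSE_{\le D}=o(k)$. Also $\EE|S\triangle\hat S|\le4\sum_i\EE(f_i-\theta_i)^2=o(k)$. Since $\lambda k\ge1/\rho\ge\ell$, Lemma~\ref{lem:wins} completes the proof of strong recovery.

\subsubsection{Lower Bound}

Call a graph $A$ \emph{rooted} if it is empty, or if it is connected and contains vertex $1$. Write $V_1(A)=V(A)\cup\{1\}$. The following bound adapts the certificate of Sohn and Wein \cite{SoW} to our model.

\begin{proposition}\label{prop:cert}
We have
\[ \Corr_{\le D}^2\le\sum_{A\text{ rooted},\ |A|\le D}\lambda^{|A|}s(A)^2\Big(\frac{\rho^2}{1-\rho}\Big)^{|V_1(A)|}. \]
\end{proposition}

\begin{proof}
All expectations are under $\sP$. For rooted $A$, put
\[ a_A=\EE[\theta_1X^A]=\lambda^{|A|/2}\rho^{|V_1(A)|}s(A),\qquad U_A=X^A\prod_{j\in V_1(A)}\frac{1-\theta_j}{1-\rho}. \]
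Let $U=\sum a_AU_A$, summed over rooted $A$ with $|A|\le D$. We claim that $\EE[Uf]=\EE[\theta_1f]$ whenever $\deg f\le D$. It suffices to take $f$ as in \eqref{eq:basis}, indexed by $(A',B')$.

The quantity $\EE[U_Af]$ is the expectation of $X^Af$ given $V_1(A)\cap S=\varnothing$. Under this conditioning, every pair meeting $V_1(A)$ has its null law.

Suppose that $B'$ contains a pair $\{j,l\}$. This pair contributes the factor $Y_{jl}^2-p$ if it is not in $A$, and the factor $X_{jl}(Y_{jl}^2-p)$ with the null law if it is. Either factor has mean zero given $x$. So $\EE[Uf]=0=\EE[\theta_1f]$.

Suppose that $B'=\varnothing$, and let $A_0$ be the component of vertex $1$ in $A'$, possibly empty. Then $\EE[U_Af]=0$ unless the edges of $A'$ meeting $V_1(A)$ are exactly those of $A$, that is, unless $A=A_0$. In that case $\EE[U_Af]=\EE X^{A'\setminus A_0}$. So $\EE[Uf]=a_{A_0}\EE X^{A'\setminus A_0}=\EE[\theta_1f]$, proving the claim.

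By Cauchy--Schwarz, $\Corr_{\le D}^2\le\EE U^2$. Finally, $\EE[U_AU_{A'}]=\One\{A=A'\}(1-\rho)^{-|V_1(A)|}$, since the product vanishes unless all the pairs involved have their null law.
\end{proof}

Let $z=\Lambda/(1-\rho)$, so that $z\le\min\{2\Lambda,\Lambda_*-\epsilon/2\}$ for large $n$. Let $c_{d,D}\le c_d$ be the part of $c_d$ coming from graphs with at most $D$ edges. There are at most $n^d/d!$ choices of $d$ vertices other than $1$. So Proposition~\ref{prop:cert} gives
\[ \Corr_{\le D}^2\le\frac{\rho^2}{1-\rho}\sum_{d\le D}c_{d,D}\,(z/\lambda)^d. \]
Choose $0<t_1<t_*<t_2$, depending only on $\epsilon$, so that $t^2/\sinh t\ge\Lambda_*-\epsilon/2$ on $[t_1,t_2]$. Set $c=\min\{(t_2-t_1)/45,\,1/32\}$.

If $\Lambda\ge e^{-6}$, then $\log^2(2/\Lambda)\le45$, so $D\le(t_2-t_1)/\lambda$. By Proposition~\ref{prop:conn}, the sum is at most $\psi(t_2)$.

If $\Lambda<e^{-6}$, then $\sqrt{2\lambda D}\le\frac12\log(1/\Lambda)$. By \eqref{eq:trunc} and \eqref{eq:crude}, the $d$th term is at most $(ez\Lambda^{-1/2})^d\le2^{-d}$.

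In both cases $\Corr_{\le D}^2=O_\epsilon(\rho^2)$. Hence $\MMSE_{\le D}\ge(1-O_\epsilon(\rho))k$. \qed

\subsection{Statistical Recovery: Proof of Theorem~\ref{thm:sr}}

\subsubsection{Upper Bound}

Run the algorithm of Section~\ref{sec:scan}. Output any accepted set $\hat S$, ranked by wins, or the empty set if none is accepted. By Proposition~\ref{prop:scan}, w.h.p.\ $|S\triangle\hat S|\le(O_\epsilon(1/J)+o(1))k$. This holds for every large fixed $J$. So if $J\to\infty$ slowly enough, then $|S\triangle\hat S|=o(k)$ w.h.p. Since always $|\hat S|\le2k$, Lemma~\ref{lem:wins} gives strong recovery.

\subsubsection{Lower Bound}

Draw $(x,Y)$ from $\sP$, and draw $x'$, with community $S'$, from the posterior given $Y$. Then $(x',Y)$ has the same law as $(x,Y)$. The triple has density $L_xL_{x'}/L$ with respect to two independent label vectors and an independent $Y\sim\sQ$. Also $\sP[L<\zeta]\le\zeta$ for every $\zeta>0$.

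Fix $\delta>0$. For large $n$ we have $\delta k\ge e^6\mu$, so Proposition~\ref{prop:second} gives
\[ \PP[|S\cap S'|\ge\delta k]\le2\sP[\sG_x^c]+\zeta+\frac1\zeta\sum_{h\ge\delta k}\PP[H=h]\tilde\phi(h)=\zeta+o(1). \]
As $\delta$ and $\zeta$ are arbitrary, $\EE|S\cap S'|=o(k)$.

Let $\hat\theta_i=\EE[\theta_i\mid Y]$, so that $\sum_i\EE\hat\theta_i^2=\EE|S\cap S'|$. Every estimator satisfies
\[ \EE|S\triangle\hat S|\ge\sum_i\EE\min\{\hat\theta_i,1-\hat\theta_i\}\ge\sum_i\EE[\hat\theta_i(1-\hat\theta_i)]=k-o(k). \]
This completes the proof. \qed

\section{Proofs for Tournaments}\label{sec:pf-extreme}

\subsection{Global Ranking: Proof of Theorem~\ref{thm:global}}

Here $\sigma=2\sqrt2\,c^2/3$. By \eqref{eq:replica} and Proposition~\ref{prop:all}, $\EE_\sQ L^2=\phi(n)\le e^{\sigma^2}$. So \eqref{eq:L} holds with $\tilde L=L$. The proof of Proposition~\ref{prop:clt} uses $k=o(n)$ only to obtain $\Var(f_2)\to1$ and $p\gg n^{-3/2}$. Both hold here, because $\lambda\to0$ and $p=1$. The argument following \eqref{eq:L} then shows that the least error tends to $2\Phi(-\sigma/2)$, and the test $\One\{f\ge\sigma/2\}$ attains it. \qed

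\subsection{Ordered Clique: Proof of Theorem~\ref{thm:clique}}

Here $\Lambda=k^2/n\ge1.052^2>\Lambda_*$, so Theorem~\ref{thm:cr} gives strong recovery. Hence w.h.p.\ the upper and lower halves of $(\hat S,\hat\pi)$ differ in $o(k)$ vertices from the true halves $S^+$ and $S^-$.

Each vertex of $S$ beats all of $S^-$ or loses to all of $S^+$. By Hoeffding's inequality, w.h.p.\ every other vertex beats $(\frac14+o(1))k$ members of $S^-$ and loses to $(\frac14+o(1))k$ members of $S^+$. So $S$ is exactly the set of vertices that beat at least $3k/8$ members of the estimated lower half, or lose to at least $3k/8$ members of the estimated upper half. Ranking $S$ by wins then gives $\pi$. \qed

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:clt}}\label{app:clt}

We use the following case of de Jong's central limit theorem \cite[Proposition 3.2]{dJ}. Let $\xi_a$ be independent and centered, and let $W_{ab}=W_{ba}$ be a deterministic multiple of $\xi_a\xi_b$. Suppose that $W=\sum_{a<b}W_{ab}$ has variance tending to $1$, and that the three sums
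\[ \sum\EE W_{ab}^4,\qquad\sum\EE W_{ab}^2W_{ac}^2,\qquad\sum|\EE W_{ab}W_{bc}W_{cd}W_{da}| \]
over distinct indices tend to $0$. Then $W$ converges in law to $N(0,1)$.

Condition on $x$, with $|S|=(1+o(1))k$ under $\sP$. Write $X_{ij}=\sqrt\lambda K_{ij}+\xi_{ij}$. Then $\xi_{ij}$ is centered, with variance $1-\lambda K_{ij}^2$ and fourth moment $O(1/p)$. Split $f=f_0+f_1+f_2$ according to the degree in $\xi$. Under $\sQ$, only $f_2$ is present.

Each triple in $S$ contributes $\lambda(1-1+1)$ to the constant term. So under $\sP$,
\[ f_0=N^{-1/2}\lambda\binom{|S|}3=(1+o(1))\sigma. \]
The linear term involves at most $n|S|$ variables, with coefficients at most $2|S|\sqrt{\lambda/N}$ in absolute value. So $\Var(f_1)=O(\sigma/\sqrt n)$. Finally, $\Var(f_2)\le1$, and $\Var(f_2)\to1$ because only $O(k^2n)$ of its $N$ terms involve a pair inside $S$. Chebyshev's inequality now settles the case $\sigma\to\infty$.

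If $\sigma=\Theta(1)$, then $p\ge\lambda=\Theta(n^{3/2}/k^3)\gg n^{-3/2}$. For $W=f_2$, the three sums above range over connected configurations on at most $3$, $4$ and $5$ vertices. They are therefore $O(n^{-3}p^{-2})$, $O(n^{-2}p^{-1})$ and $O(n^{-1})$. All tend to $0$, so $f_2$ converges in law to $N(0,1)$. \qed

\subsection{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

We treat the two sums
\[ \Sigma=\sum_aF_a^2\qquad\text{and}\qquad\Sigma=\sum_{a\in W_b\setminus\{i\}}K_{ia}F_a \]
together, putting $N=n$ for the first and $N=k$ for the second. Expand $\Sigma$ into \emph{terms}, indexed by $(a,T,T')$ or by $(a,T)$, and call $a$ the root of the term.

Each term has the form $\gamma\,(\Lambda/n)^{|\Gamma|/2}X^\Gamma$. Here $\Gamma$ is a connected multigraph on at most $2m$ vertices, and $|\Gamma|$ counts its edges with multiplicity. The coefficient $\gamma\in[-1,1]$ depends only on the labels, colors and groups of its vertices. In the second sum, $\gamma=0$ unless the root lies in $S$. Families of terms on disjoint vertex sets are independent.

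\paragraph{Connected products}
Consider a product of terms whose combined multigraph $\Gamma$ is connected, with $v(\Gamma)$ vertices and $e(\Gamma)$ distinct edges. Let $\Gamma_1$ consist of the edges of multiplicity one and their endpoints, together with the roots in the case of the second sum. Let $\nu$ be the number of components of $\Gamma_1$, counting isolated vertices.

Take the expectation given the labels, colors and groups. In absolute value, an edge of multiplicity one contributes $\sqrt{\Lambda\lambda/n}=\Lambda/(n\rho)$ if both its ends are in $S$, and $0$ otherwise. An edge of multiplicity $j\ge2$ contributes at most $(\Lambda/n)^{j/2}p^{1-j/2}\le2^j/n$, since $np\ge1$. All vertices of $\Gamma_1$ must lie in $S$. So the product has expectation of absolute value at most
\begin{equation}\label{eq:piece}
2^{|\Gamma|}n^{-e(\Gamma)}\rho^{v(\Gamma_1)-e(\Gamma_1)}\le2^{|\Gamma|}n^{1-v(\Gamma)}\rho^\nu\le2^{|\Gamma|}n^{-v(\Gamma)}N.
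\end{equation}
For the first inequality, the cycle rank $e(\Gamma_1)-v(\Gamma_1)+\nu$ of $\Gamma_1$ is at most the cycle rank $e(\Gamma)-v(\Gamma)+1$ of $\Gamma$, and $n\rho\ge1$. For the second, $\nu\ge1$ in the case $N=k$.

\paragraph{Centered moments}
Let $r=4B$. Expand $\EE(\Sigma-\EE\Sigma)^r$ over $r$-tuples of terms $\zeta_1,\dots,\zeta_r$. Group each tuple into \emph{clusters}, the classes of terms connected through shared vertices. The tuple contributes zero if some cluster is a single term. So we may assume that there are at most $r/2$ clusters. Write
\[ \EE\prod_j(\zeta_j-\EE\zeta_j)=\sum_{U\subseteq[r]}(-1)^{r-|U|}\,\EE\Big[\prod_{j\in U}\zeta_j\Big]\prod_{j\notin U}\EE\zeta_j. \]
Each summand is a product of expectations of connected \emph{pieces}: the components formed by the terms in $U$, and the individual terms outside $U$. The bound \eqref{eq:piece} applies to each piece.

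A cluster made of $t$ pieces has at most $\sum v(\Gamma)-(t-1)$ vertices, where the sum is over its pieces. Summing over the choices of these vertices in $[n]$, the cluster contributes at most $N^tn^{1-t}\le N$, apart from the powers of $2$. Up to relabeling of vertices there are $(rm)^{O(rm)}$ tuples. This factor absorbs the powers of $2$ and the choice of $U$. Therefore
\[ \|\Sigma-\EE\Sigma\|_r\le(rm)^{O(m)}\sqrt N\le e^{O(\log^2\ell)}\sqrt N=\rho^{-o(1)}\sqrt N. \]

\paragraph{Conclusion}
In the first sum, the terms with $T=T'$ have total mean $(n-1)M$. A term with $T\ne T'$ has an edge of multiplicity one, so $\nu\ge1$ in \eqref{eq:piece}. These terms contribute at most $m^{O(m)}n\rho=o(n)$ to the mean. Hence $\|\Sigma/n\|_r\le M+o(1)\le2M$.

For the second sum, multiply by $2B/(Mk)$ and use $k\ge1/\rho$. This gives $\|G_b-\EE G_b\|_r\le\rho^{1/2-o(1)}$. Finally, $|\EE G_b-\bar y|\le1/n\le\rho$. \qed

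\end{document}
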